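\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{Beurling's theorem for the wave equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the sets on which $e^{it\sqrt{-\Delta}}f$ can fail to converge to $f\in H^s(\R^d)$ when $3\le d\le 5$ and $1\le s<d/2$. They are exactly the sets of $s$-capacity zero. In particular, waves of finite energy attain their initial values outside a polar set. This follows from a pointwise bound: the modulus of the solution is dominated by a function in $\dot H^{s+1/2}(\R^{d+1})$. The range $s\ge1$ is optimal, and for every $d\equiv5\pmod 8$ we obtain the bound in its optimal range $s\ge(d-1)/4$. In dimensions three to five the convergence theorem extends to closed Riemannian manifolds and to the energy-critical nonlinear equation. The proof rests on the sign of the wave kernel along the light cone.
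\end{abstract}

\maketitle

\section{Introduction}

Let $d\ge3$, $0<s<d/2$ and $D=\sqrt{-\Delta}$. Solutions of the wave equation are built from the propagator
\[
e^{itD}f(x)=\frac1{(2\pi)^d}\int_{\R^d}e^{i(x\cdot\xi+t|\xi|)}\widehat f(\xi)\,d\xi .
\]
For $f\in H^s(\R^d)$ this integral need not converge absolutely. To speak of its value at an individual point, we set $W_\epsilon f(x,t)=e^{\epsilon\Delta}e^{itD}f(x)$ for $\epsilon>0$ and define
\begin{equation}\label{value}
e^{itD}f(x)=\lim_{\epsilon\to0}W_\epsilon f(x,t)
\end{equation}
whenever the limit exists and is finite. The \emph{divergence set} $\mathfrak D(f)$ is the complement of the set of $x$ for which \eqref{value} exists for all $t$ near $0$ and is continuous at $t=0$. It has Lebesgue measure zero if $s>1/2$ (see \cite{Cowling}).

For Fourier series, the exceptional sets of Sobolev functions are described by capacity, by the theorems of Beurling \cite{Beurling} and of Salem and Zygmund \cite{SZ}. We recall the notion. On $\R^n$ let
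\[
I^n_\sigma g(z)=\int_{\R^n}|z-w|^{\sigma-n}g(w)\,dw,
\]
and write $I_\sigma=I_\sigma^d$. The $s$-capacity of $E\subset\R^d$ is
\[
C_s(E)=\inf\{\|g\|_2^2:\ g\ge0,\ I_sg\ge1\text{ on }E\}.
\]
It vanishes if and only if $I_sg=\infty$ on $E$ for some nonnegative $g\in L^2$. Sets of capacity zero have Hausdorff dimension at most $d-2s$, and this value is attained. For $s=1$ they are the polar sets of classical potential theory. See \cite[Chapters 2 and 5]{AH}.

A function in $H^s$ can be infinite on any given set of $s$-capacity zero, so divergence on such sets cannot be avoided. The question is whether the evolution produces any other divergence. So far it has been studied through the quantity
\[
\mathcal D_d(s)=\sup_{f\in H^s(\R^d)}\dim_H\mathfrak D(f),
\]
starting with the work of Barcel\'o, Bennett, Carbery and Rogers \cite{BBCR}. The following conjecture is attributed to them in \cite{HKL}.

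\begin{conj}\label{conj}
For $d\ge3$,
\[
\mathcal D_d(s)=\begin{cases}d-2s,&1\le s\le d/2,\\ d+2-4s,&1/2<s\le1.\end{cases}
\]
\end{conj}

The first line was proved in \cite{BBCR} for $s>(d+1)/4$. Ham, Ko and Lee \cite{HKL} proved the conjecture for $d=3$ and improved the upper bounds for $d\ge4$, using the fractal Strichartz estimates of \cite{CHL,Harris}. Recently Du, Harris and Li \cite{DHL} obtained the conjectured upper bound for $d=4$ and $1/2<s\le0.55$. A bound on the dimension, even a sharp one, does not decide which sets of the critical dimension can occur.

We answer this finer question on the whole of $1\le s<d/2$ when $d\le5$, and in a range of $s$ for infinitely many other $d$. Put
\[
s_d=\begin{cases}
\frac{d-1}4,&d\equiv5\pmod 8,\\[2pt]
\frac d4,&d\equiv4,6\pmod 8,\\[2pt]
\frac{d+1}4,&d\equiv3,7\pmod 8.
\end{cases}
\]
Thus $s_3=s_4=s_5=1$. We call $(d,s)$ \emph{admissible} if $d$ lies in one of these five residue classes and $s_d\le s<d/2$.

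\begin{thm}\label{beurling}
Let $(d,s)$ be admissible and $f\in H^s(\R^d)$. For every $x$ outside a set of $s$-capacity zero, the limit \eqref{value} exists uniformly in $t\in\R$ and is continuous in $t$. A set $E\subset\R^d$ is contained in $\mathfrak D(f)$ for some $f\in H^s(\R^d)$ if and only if $C_s(E)=0$.
\end{thm}

In particular $\mathcal D_d(s)=d-2s$ for admissible $(d,s)$, which includes the first line of Conjecture \ref{conj} for $d=4,5$. The theorem does not extend to $s<1$, in view of the known lower bound $\mathcal D_d(s)\ge d+2-4s$ for $1/2<s<1$ (see \cite{BBCR,HKL}).

\subsection{Pointwise majorants and general measures}
We derive Theorem \ref{beurling} from the next result. It says that, as far as size is concerned, a wave gains half a derivative in space-time, as a harmonic extension does. We write $\|f\|_{\dot H^s}=\|D^sf\|_2$.

\begin{thm}\label{major}
Let $(d,s)$ be admissible and $f\in\dot H^s(\R^d)$. There are nonnegative functions $h\in L^2(\R^{d+1})$ and $g\in L^2(\R^d)$ with $\|h\|_2+\|g\|_2\le C_{d,s}\|f\|_{\dot H^s}$ such that
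\begin{equation}\label{majorant}
\sup_{\epsilon>0}|W_\epsilon f(x,t)|\le I^{d+1}_{s+1/2}h(x,t)\le I_sg(x)
\end{equation}
for every $(x,t)\in\R^{d+1}$.
\end{thm}

Such a bound is possible only if $s\ge\max(1,\frac{d-1}4)$; see Lemma \ref{nec} in the Appendix. Hence the range of $s$ is optimal for $d=3,4$ and for all $d\equiv5\pmod8$. At the energy regularity $s=1$, the bound holds exactly when $d\le5$.

By \eqref{majorant}, every trace inequality for Riesz potentials passes to the wave equation with no loss of regularity. This identifies the measures for which the maximal estimate and the fractal Strichartz estimate hold.

\begin{cor}\label{measures}
Let $(d,s)$ be admissible. Let $\mu$ and $\nu$ be positive Radon measures on $\R^d$ and $\R^{d+1}$, and let $f$ range over the Schwartz class.
\begin{enumerate}
\item For $1\le q<\infty$, the estimate
\[
\big\|\sup_{t\in\R}|e^{itD}f|\big\|_{L^q(d\mu)}\lesssim\|f\|_{\dot H^s}
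\]
holds if and only if $\|f\|_{L^q(d\mu)}\lesssim\|f\|_{\dot H^s}$. For $q=2$ it holds if and only if $\mu(K)\lesssim C_s(K)$ for all compact sets $K$.
\item For $2<q<\infty$, the estimate $\|e^{itD}f\|_{L^q(d\nu)}\lesssim\|f\|_{\dot H^s}$ holds if and only if $\nu(B)\lesssim r^{q(d-2s)/2}$ for all balls $B$ of radius $r>0$.
\end{enumerate}
\end{cor}

The estimates of \cite{CHL,Harris} come from Fourier restriction theory. Our argument is of another kind. The $TT^*$ method leads to the kernel of $D^{-2s}e^{itD}$, which is singular on the light cone when $s\le(d+1)/4$. Bounds on its modulus are therefore of no use in that range. However, it is enough to test the kernel on \emph{positive} functions, and then only its real part matters. Stationary phase produces the factor $e^{-i\pi(d-1)/4}$. For admissible $(d,s)$ this factor makes the singularity of the real part nonpositive, so it can be discarded.

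Discarding the negative part of a positive definite kernel is the idea behind the linear programming bounds of Delsarte \cite{Delsarte} and of Cohn and Elkies \cite{CE}. Konyagin \cite{Konyagin} used the phase of the Bessel function in this way for a problem on distances in the plane. For $d=3$ and $s=1$ the real part has no singularity on the cone. This is well known; compare the maximal estimates of Beceanu and Goldberg \cite{BG}.

\subsection{Finite energy solutions and Riemannian manifolds}
For $s=1$ and $d\le5$ the kernel can be computed. We then obtain the best constant, and we can allow a forcing term.

\begin{thm}\label{energy}
Let $3\le d\le5$ and $0<T\le\infty$. Let $u$ be the solution of
\[
\partial_t^2u-\Delta u=N,\qquad u(\cdot,0)=u_0,\qquad\partial_tu(\cdot,0)=u_1,
\]
where $u_0\in\dot H^1$, $u_1\in L^2$ and $N\in L^1([0,T);L^2)$ are real valued. There is $F\in\dot H^1(\R^d)$ such that $u(\cdot,t)\le F$ almost everywhere for each $t\in[0,T)$, and
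\begin{equation}\label{sharp}
\|\nabla F\|_2\le\big(\|\nabla u_0\|_2^2+\|u_1\|_2^2\big)^{1/2}+\|N\|_{L^1L^2}.
\end{equation}
Moreover, for $x$ outside a polar set, $e^{\epsilon\Delta}u(x,t)$ converges uniformly on $[0,T)$ to a continuous function of $t$ as $\epsilon\to0$.
\end{thm}

The constant $1$ in \eqref{sharp} cannot be lowered: if $u_0$ is superharmonic, then $F\ge u_0$ forces $\|\nabla F\|_2\ge\|\nabla u_0\|_2$. The theorem applies to the energy-critical equation $\partial_t^2u-\Delta u=\pm|u|^{4/(d-2)}u$. Indeed, for solutions in the usual class $L_t^{(d+2)/(d-2)}L_x^{2(d+2)/(d-2)}$ the right side belongs to $L^1L^2$.

The sign of the leading singularity does not depend on the metric. On a Riemannian manifold we define $W_\epsilon$ and $\mathfrak D(f)$ as before, using the Laplace--Beltrami operator. We define $C_s$ with $P^{-s}$ in place of $I_s$, where $P=(1-\Delta)^{1/2}$.

\begin{thm}\label{manifold}
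Let $M$ be a smooth closed connected Riemannian manifold of dimension $3\le d\le5$, and let $1\le s\le d/2$. For each $f\in H^s(M)$ there is $g\ge0$ with $\|g\|_2\lesssim\|f\|_{H^s}$ and
\[
\sup_{\epsilon>0,\ |t|\le1}|W_\epsilon f(x,t)|\le P^{-s}g(x),\qquad x\in M.
\]
A set $E\subset M$ is contained in $\mathfrak D(f)$ for some $f\in H^s(M)$ if and only if $C_s(E)=0$.
\end{thm}

We do not treat the second line of Conjecture \ref{conj}. For $d\ge6$ with $d\not\equiv5\pmod8$, we do not determine the exact range of $s$ in Theorem \ref{major}. When $d\equiv0,1,2\pmod 8$ the singularity has the wrong sign, and our argument works only for $s>(d+1)/4$.

\section{Proofs of Theorem \ref{beurling} and Theorem \ref{major}}

Let $K_t$ be the tempered distribution on $\R^d$ with Fourier transform $|\xi|^{-2s}\cos(t|\xi|)$. Everything rests on the following one-sided bound. The same bound for $|K_t|$ is false when $s<(d+1)/4$.

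\begin{lem}\label{kernel}
Let $(d,s)$ be admissible. Then for every $t\in\R$,
\[
K_t\le C_{d,s}(|x|+|t|)^{2s-d}
\]
in the sense of distributions.
\end{lem}

\begin{proof}
For $t=0$, $K_t$ is a multiple of $|x|^{2s-d}$. Otherwise $K_t(x)=|t|^{2s-d}K_1(x/|t|)$, so we may take $t=1$. Fix a smooth function $\chi$ with $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$.

The function $(1-\chi(|\xi|))\cos|\xi|$ is smooth and compactly supported. Its contribution to $K_1$ is thus the convolution of $|x|^{2s-d}$ with a Schwartz function, which is $O((1+|x|)^{2s-d})$. The rest of $K_1$ is the distributional limit, as $\delta\to0$, of
\[
L_\delta(x)=\frac1{(2\pi)^d}\int e^{ix\cdot\xi}\cos|\xi|\;\chi(|\xi|)|\xi|^{-2s}e^{-\delta|\xi|}\,d\xi .
\]
We bound $L_\delta$ from above, uniformly in $0<\delta<1$.

If $||x|-1|\ge1/2$, the phases $x\cdot\xi\pm|\xi|$ have gradient $\gtrsim1+|x|$. The amplitude is a symbol uniformly in $\delta$, so integration by parts gives $L_\delta(x)=O((1+|x|)^{-d})$. It remains to show that $L_\delta(x)\le C$ when $r=|x|\in[1/2,3/2]$.

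Put
\[
\theta=\frac{\pi(d-1)}4,\qquad a=\frac{d+1}2-2s .
\]
By the assumption on $d$, we have $e^{-i\theta}=-e^{-i\eta}$ for some $\eta\in\{0,\pm\frac\pi4,\pm\frac\pi2\}$. The condition $s\ge s_d$ says exactly that
\begin{equation}\label{sector}
|\eta|+\frac{\pi a}2\le\frac\pi2 .
\end{equation}
In particular $a\le1$, and $a=1$ occurs only with $\eta=0$.

The asymptotic expansion of the Bessel function gives, for $\rho\ge1$,
\[
\int_{\mathbb S^{d-1}}e^{i\rho x\cdot\omega}d\omega
=c\,(r\rho)^{-\frac{d-1}2}\Big(\cos(r\rho-\theta)+\frac b{r\rho}\sin(r\rho-\theta)+O(\rho^{-2})\Big),
\]
with $c>0$ and $b\in\R$ depending only on $d$. We insert this in polar coordinates. The error term contributes $O(\int_1^\infty\rho^{a-3}d\rho)=O(1)$. With $w_\pm=\delta-i(r\pm1)$ we obtain
\begin{equation}\label{expansion}
L_\delta(x)=c'r^{-\frac{d-1}2}\sum_\pm\Big(\re\big(e^{-i\theta}J_a(w_\pm)\big)+\frac br\im\big(e^{-i\theta}J_{a-1}(w_\pm)\big)\Big)+O(1),
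\end{equation}
where $c'>0$ and
\[
J_\beta(w)=\int_0^\infty e^{-w\rho}\rho^{\beta-1}\chi(\rho)\,d\rho .
\]
For $\re w>0$ and $|w|\le4$ we have
\[
J_\beta(w)=\begin{cases}
\Gamma(\beta)w^{-\beta}+O(1),&\beta>0,\\
-\log w+O(1),&\beta=0,\\
O(1),&\beta<0.
\end{cases}
\]
The case $\beta=0$ follows from $\int_0^\infty(e^{-w\rho}-e^{-\rho})\rho^{-1}d\rho=-\log w$.

The second term in \eqref{expansion} is bounded. This is clear if $a<1$. If $a=1$, then $e^{-i\theta}=-1$, and the term involves only $\im\log w=\arg w$.

The first term is bounded if $a<0$. If $a=0$, it equals
\[
\re(e^{-i\eta}\log w)+O(1)=\cos\eta\,\log|w|+O(1),
\]
which is bounded above since $\cos\eta\ge0$. If $a>0$, it equals
\[
-\Gamma(a)|w|^{-a}\cos(\eta+a\arg w)+O(1).
\]
Here $|\arg w|<\pi/2$, so the cosine is nonnegative by \eqref{sector}. Thus $L_\delta(x)\le C$ in all cases.
\end{proof}

To pass from positive test functions to a majorant we use the theorem of Mazur and Orlicz \cite{MO}. We include its short proof.

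\begin{lem}\label{HB}
Let $H$ be a real Hilbert space, $A\ge0$, and $(v_i,b_i)_{i\in\mathcal I}$ a family in $H\times\R$. Suppose that $\sum\lambda_ib_i\le A\|\sum\lambda_iv_i\|$ for all finite sums with $\lambda_i\ge0$. Then there is $w\in H$ with $\|w\|\le A$ and $\langle w,v_i\rangle\ge b_i$ for every $i$.
\end{lem}

\begin{proof}
Let $p(v)$ be the infimum of $A\|v+\sum\lambda_iv_i\|-\sum\lambda_ib_i$ over all such sums. Then $p$ is sublinear, $-A\|v\|\le p(v)\le A\|v\|$, and $p(-v_i)\le-b_i$. By the Hahn--Banach theorem there is a linear functional $\ell\le p$. It has norm at most $A$, and $\ell(v_i)\ge b_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{major}]
Write $I=I^{d+1}_{s+1/2}$ and $u=e^{itD}f$. By the Sobolev embedding, $u$ is locally integrable on $\R^{d+1}$. Let $0\le\varphi\in C_c^\infty(\R^{d+1})$ and $\varphi_t=\varphi(\cdot,t)$. By Plancherel's theorem and the Cauchy--Schwarz inequality,
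\[
\Big|\iint u\varphi\,dx\,dt\Big|^2\le\|f\|_{\dot H^s}^2\,\Big\|D^{-s}\int e^{itD}\varphi_t\,dt\Big\|_2^2 .
\]
We expand the last square and take real parts. Since $\varphi$ is real, it equals
\[
\iint\langle K_{t-t'}*\varphi_t,\varphi_{t'}\rangle\,dt\,dt' .
\]
Since $\varphi\ge0$, Lemma \ref{kernel} bounds this by
\[
C\iint|z-z'|^{2s-d}\varphi(z)\varphi(z')\,dz\,dz'=C'\|I\varphi\|_{L^2(\R^{d+1})}^2 .
\]
The equality is the composition formula for Riesz kernels, which applies because $2s+1<d+1$. Hence
\begin{equation}\label{dual}
\Big|\iint u\varphi\Big|\lesssim\|f\|_{\dot H^s}\|I\varphi\|_2\qquad\text{for all }0\le\varphi\in C_c^\infty(\R^{d+1}).
\end{equation}

For $k=0,1,2,3$, apply Lemma \ref{HB} to the pairs $(I\varphi,\re\iint i^ku\varphi)$ with $\varphi\ge0$. Its hypothesis follows from \eqref{dual}, because these $\varphi$ form a convex cone. We get $h_k\in L^2(\R^{d+1})$ with $\|h_k\|_2\lesssim\|f\|_{\dot H^s}$ and $\re(i^ku)\le Ih_k$ almost everywhere. So $|u|\le Ih_*$ almost everywhere, where $h_*=\sum_k|h_k|$.

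Let $\mathcal M$ be the Hardy--Littlewood maximal operator in the variable $x$. Convolving in $x$ with the heat kernel gives
\[
|W_\epsilon f|\le I(e^{\epsilon\Delta}h_*)\le I(\mathcal Mh_*)\quad\text{almost everywhere}.
\]
We average this over small balls centered at a given point of $\R^{d+1}$. The function $W_\epsilon f$ is continuous. The average of the kernel of $I$ over any ball is at most a constant times its value at the center. Therefore $|W_\epsilon f|\le CI(\mathcal Mh_*)$ at every point, with $C$ independent of $\epsilon$. This is the first inequality in \eqref{majorant}, with $h=C\mathcal Mh_*$.

For the second one, the Cauchy--Schwarz inequality in time gives
\[
Ih(x,t)\le\int_{\R^d}\Big(\int_\R(|x-y|^2+\tau^2)^{s-d-\frac12}d\tau\Big)^{1/2}\|h(y,\cdot)\|_{L^2(\R)}\,dy=I_sg(x),
\]
where $g(y)=c_{d,s}\|h(y,\cdot)\|_{L^2(\R)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{beurling}]
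Write $f=\sum_jf_j$, where the $f_j$ are Schwartz functions and $\sum_j\|f_j\|_{H^s}<\infty$. Let $g_j$ correspond to $f_j$ as in Theorem \ref{major}. Then $g=\sum_jg_j\in L^2$, so the set $\{I_sg=\infty\}$ has capacity zero. For $x$ outside this set,
\[
\sum_j\ \sup_{\epsilon>0,\ t\in\R}|W_\epsilon f_j(x,t)|\le I_sg(x)<\infty .
\]
We have $W_\epsilon f=\sum_jW_\epsilon f_j$ pointwise for each $\epsilon>0$. Each $W_\epsilon f_j(x,\cdot)$ converges uniformly on $\R$ as $\epsilon\to0$, because $\widehat{f_j}\in L^1$. Hence the continuous functions $W_\epsilon f(x,\cdot)$ converge uniformly. This proves the first assertion and shows that $C_s(\mathfrak D(f))=0$.

The converse is the standard fact about the initial data mentioned in the introduction. Suppose $I_sg=\infty$ on $E$, with $0\le g\in L^2$. Let $f=G_s*g\in H^s$, where $G_s$ is the Bessel kernel. Near the origin $G_s(x)$ is comparable to $|x|^{s-d}$, and $|x|^{s-d}$ is square integrable at infinity. So $f=\infty$ on $E$. As $f$ is nonnegative and lower semicontinuous, $W_\epsilon f(x,0)\to\infty$ for $x\in E$. Thus $E\subset\mathfrak D(f)$.
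\end{proof}

\begin{proof}[Proof of Corollary \ref{measures}]
In (1), necessity follows by taking $t=0$. Conversely, suppose $\|f\|_{L^q(d\mu)}\lesssim\|f\|_{\dot H^s}$ for Schwartz $f$. By approximation and Fatou's lemma, $\|I_sg\|_{L^q(d\mu)}\lesssim\|g\|_2$ for all $g\ge0$. The maximal estimate now follows from \eqref{majorant}. For $q=2$, this bound on $I_s$ is equivalent to the stated capacitary condition \cite[Theorem 7.2.1]{AH}.

For (2) we use Adams' theorem \cite[Theorem 7.2.2]{AH}. For $2<q<\infty$ and $0<2\sigma<n$, it states that $I^n_\sigma$ maps $L^2(\R^n)$ to $L^q(d\nu)$ if and only if $\nu(B)\lesssim r^{q(n-2\sigma)/2}$ for all balls of radius $r$. With $n=d+1$ and $\sigma=s+1/2$, sufficiency follows from \eqref{majorant}. Necessity follows by testing on space-time translates and dilates of one wave with $0\le\widehat f\in C_c^\infty(\R^d\setminus\{0\})$.
\end{proof}

\section{Proofs of Theorem \ref{energy} and Theorem \ref{manifold}}

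For $s=1$, Lemma \ref{kernel} has an exact counterpart. It is the classical fact that the time integral of the fundamental solution is positive up to dimension five.

\begin{lem}\label{positive}
Let $d\le5$ and $t\ge0$. The operator
\[
\frac{1-\cos tD}{D^2}=\int_0^t\frac{\sin\tau D}D\,d\tau
\]
is convolution with a positive measure on $\R^d$.
\end{lem}

\begin{proof}
Let $\sigma_t$ be the projection to $\R^d$ of the uniform probability measure on the sphere of radius $t$ in $\R^5$. Then $\frac{t^3}3\widehat{\sigma_t}(\xi)=m(t,|\xi|)$, where
\[
m(t,\rho)=\frac{\sin t\rho-t\rho\cos t\rho}{\rho^3}.
\]
We have $\partial_tm=t\rho^{-1}\sin t\rho$ and $m=O(t^3)$. Integration by parts therefore gives
\[
\int_0^t\frac{\sin\tau\rho}\rho\,d\tau=\frac{m(t,\rho)}t+\int_0^t\frac{m(\tau,\rho)}{\tau^2}\,d\tau .
\]
So the measure is $\frac{t^2}3\sigma_t+\frac13\int_0^t\tau\sigma_\tau\,d\tau$.
\end{proof}

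\begin{proof}[Proof of Theorem \ref{energy}]
Take finitely many times $t_j\in[0,T)$ and functions $0\le\varphi_j\in C_c^\infty(\R^d)$, and put $\Phi=\sum_j\varphi_j$. By Lemma \ref{positive},
\begin{align*}
&\Big\|D^{-1}\sum_j\cos(t_jD)\varphi_j\Big\|_2^2+\Big\|D^{-1}\sum_j\sin(t_jD)\varphi_j\Big\|_2^2\\
&\qquad=\sum_{j,k}\big\langle D^{-2}\cos((t_j-t_k)D)\varphi_j,\varphi_k\big\rangle
\le\sum_{j,k}\langle D^{-2}\varphi_j,\varphi_k\rangle=\|D^{-1}\Phi\|_2^2 .
\end{align*}
Hence the free wave $v(t)=\cos(tD)u_0+D^{-1}\sin(tD)u_1$ satisfies
\[
\sum_j\langle v(t_j),\varphi_j\rangle\le\big(\|\nabla u_0\|_2^2+\|u_1\|_2^2\big)^{1/2}\|D^{-1}\Phi\|_2 .
\]
For each $\tau$, we apply the same bound to the free wave with data $(0,N(\tau))$ at time $\tau$, using only those $j$ with $t_j>\tau$. Omitting terms from $\Phi$ does not increase $\|D^{-1}\Phi\|_2$, since $D^{-1}$ has a positive kernel. By Duhamel's formula,
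\[
\sum_j\langle u(t_j),\varphi_j\rangle\le A\|D^{-1}\Phi\|_2,
\]
where $A$ is the right side of \eqref{sharp}.

Apply Lemma \ref{HB} to the pairs $(D^{-1}\varphi,\langle u(t),\varphi\rangle)$ with $\varphi\ge0$ and $t\in[0,T)$. We get $w\in L^2$ with $\|w\|_2\le A$ and $u(t)\le D^{-1}w$ almost everywhere for each $t$. We take $F=D^{-1}w$.

Let $w'$ correspond to $-u$ in the same way. Then
\[
\sup_{\epsilon>0,\ 0\le t<T}|e^{\epsilon\Delta}u(x,t)|\lesssim I_1\big(\mathcal M(|w|+|w'|)\big)(x)
\]
for every $x$. The last assertion follows as in the proof of Theorem \ref{beurling}, on writing $(u_0,u_1,N)$ as an absolutely convergent series of smooth compactly supported triples.
\end{proof}

\begin{proof}[Proof of Theorem \ref{manifold}]
Let $\rho(x,y)$ be the Riemannian distance. We use the Hadamard parametrix (see \cite[Section 17.4]{Hormander} or \cite[Chapters 2 and 3]{Sogge}). It provides $\delta\in(0,1)$ and an integer $n$ such that, for $0<t\le\delta$,
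\[
\frac{\sin tD}D\varphi(x)=\sum_{k=0}^n\big\langle E_k(t,\cdot),\,\alpha_k(x,\cdot)\,\varphi(\exp_x\cdot)\big\rangle+\int_MR(t,x,y)\varphi(y)\,dy .
\]
Here the pairing is on $T_xM$, the $\alpha_k$ are smooth and real, $\alpha_0>0$, and $R$ is bounded. The distribution $E_0(t,\cdot)$ is the Euclidean kernel of $D^{-1}\sin tD$, and
\[
E_k(t,v)=c_k\,\chi_+^{k-\frac{d-1}2}(t^2-|v|^2),\qquad\chi_+^\beta(y)=\frac{y_+^\beta}{\Gamma(\beta+1)},
\]
where $\chi_+^{-1}$ is the Dirac mass.

Let $V(t)=\int_0^{|t|}D^{-1}\sin(\tau D)\,d\tau$. By Lemma \ref{positive}, the term $k=0$ contributes a positivity preserving operator to $V(t)$. For $k\ge1$ the exponent $\beta=k-\frac{d-1}2$ is at least $-1$, so
\[
0\le\int_0^t\chi_+^\beta(\tau^2-|v|^2)\,d\tau\lesssim|v|^{-1},\qquad0<t\le1 .
\]
Consequently, for smooth $\varphi,\psi\ge0$ and $|t|\le\delta$,
\begin{equation}\label{lower}
\langle V(t)\varphi,\psi\rangle\ge-C\iint\frac{\psi(x)\varphi(y)}{\rho(x,y)}\,dx\,dy .
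\end{equation}

Let $\Pi$ be the orthogonal projection onto the constants. Let $G$ equal $D^{-2}$ on functions of mean zero, with $G\Pi=0$. By the spectral theorem,
\[
G\cos tD=G-V(t)+\tfrac12t^2\,\Pi .
\]
Take finitely many smooth $\varphi_j\ge0$ with sum $\Phi$, and times $t_j$ in an interval of length $\delta$. The Cauchy--Schwarz inequality and \eqref{lower} give
\begin{align*}
\Big|\sum_j\langle e^{it_jD}(f-\Pi f),\varphi_j\rangle\Big|^2
&\le\|Df\|_2^2\sum_{j,k}\big\langle G\cos((t_j-t_k)D)\varphi_j,\varphi_k\big\rangle\\
&\le\|Df\|_2^2\Big(\langle G\Phi,\Phi\rangle+C\iint\frac{\Phi(x)\Phi(y)}{\rho(x,y)}\,dx\,dy\Big).
\end{align*}
Both terms in the last parenthesis are $\lesssim\|P^{-1}\Phi\|_2^2$. For the first this follows from the spectral gap. For the second it holds because the kernel of $P^{-2}$ is comparable to $\rho^{2-d}$, and $d\ge3$. Also $|\langle\Pi f,\Phi\rangle|\le\|f\|_2\|P^{-1}\Phi\|_2$.

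We cover $[-1,1]$ by finitely many intervals of length $\delta$ and use the positivity of the kernel of $P^{-1}$. This yields
\[
\Big|\sum_j\langle e^{it_jD}f,\varphi_j\rangle\Big|\lesssim\|f\|_{H^1}\|P^{-1}\Phi\|_2
\]
for arbitrary $t_j\in[-1,1]$. As in the proof of Theorem \ref{major}, four applications of Lemma \ref{HB} give $g_0\ge0$ such that $\|g_0\|_2\lesssim\|f\|_{H^1}$ and $|e^{itD}f|\le P^{-1}g_0$ almost everywhere for each $|t|\le1$.

Now let $f\in H^s$, and choose $g_0$ as above for $P^{s-1}f$. For $\sigma>0$ we have
\[
P^{-\sigma}=\frac1{\Gamma(\sigma/2)}\int_0^\infty\tau^{\frac\sigma2-1}e^{-\tau}e^{\tau\Delta}\,d\tau .
\]
So $P^{1-s}$ preserves positivity, and $|e^{itD}f|\le P^{-s}g_0$ almost everywhere. By the same formula and Tonelli's theorem, at every $x$,
\[
|W_\epsilon f(x,t)|\le P^{-s}e^{\epsilon\Delta}g_0(x)\le P^{-s}g(x),\qquad g=\sup_{\epsilon>0}e^{\epsilon\Delta}g_0 .
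\]
The maximal theorem for the heat semigroup \cite[Chapter III]{Stein} gives $\|g\|_2\lesssim\|g_0\|_2$. This proves the first assertion. The second follows as in the proof of Theorem \ref{beurling}, with finite sums of eigenfunctions in place of Schwartz functions.
\end{proof}

\appendix
\section{}

Here we show that the restrictions $s\ge1$ and $s\ge(d-1)/4$ are necessary for Theorem \ref{major}. The first comes from the Knapp example, as in \cite{BBCR,HKL}. The second comes from a lattice example of the kind used by Falconer \cite{Falconer} and by Luc\`a and Rogers \cite{LR}.

\begin{lem}\label{nec}
Let $d\ge3$ and $0<s<d/2$. Suppose that for each Schwartz function $f$ there is $g\ge0$ with $\|g\|_2\lesssim\|f\|_{\dot H^s}$ and $\sup_{|t|\le1}|e^{itD}f|\le I_sg$. Then $s\ge\max(1,\frac{d-1}4)$.
\end{lem}

\begin{proof}
Put $\alpha=d-2s$ and $\mathcal E(\mu)=\iint|x-y|^{-\alpha}d\mu(x)\,d\mu(y)$. Since $\|I_s\mu\|_2^2$ is a constant multiple of $\mathcal E(\mu)$, the hypothesis implies
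\begin{equation}\label{test}
\int\sup_{|t|\le1}|e^{itD}f|\,d\mu\lesssim\|f\|_{\dot H^s}\,\mathcal E(\mu)^{1/2}
\end{equation}
for every probability measure $\mu$. Below, $\lambda$ is large and $c>0$ is a small constant.

Suppose first that $s<1$, so that $1<\alpha<d$. Let $\widehat f(\xi)=\psi(\xi_1/\lambda,\xi'/\lambda^{1/2})$, where $\psi\ge0$ is a bump function supported in $[1,2]\times B(0,1)$. Taking $t=-x_1$, we see that the supremum in \eqref{test} is $\gtrsim\lambda^{(d+1)/2}$ on the tube $\{|x_1|\le c,\ |x'|\le c\lambda^{-1/2}\}$. The normalized Lebesgue measure $\mu$ on this tube has $\mathcal E(\mu)\lesssim\lambda^{(\alpha-1)/2}$, and $\|f\|_{\dot H^s}\sim\lambda^{s+(d+1)/4}$. So \eqref{test} gives $\frac{d+1}4\le s+\frac{\alpha-1}4$. This means $s\ge1$, a contradiction.

For the second condition we may assume $d\ge6$. Put $q=\lambda^{\alpha/(d+1)}$ and $L=\lambda/q=\lambda^{(2s+1)/(d+1)}$, and let
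\[
\Lambda=\{(n,m)\in\Z^d\times\Z:\ |n|=m,\ L\le m\le2L\}.
\]
For $d\ge5$, the number of representations of $m^2$ as a sum of $d$ squares is comparable to $m^{d-2}$. Hence $\#\Lambda\sim L^{d-1}$.

For $v\in\R^d$ with $|v|\le1/2$, consider the Lorentz boost
\[
B_v(x,t)=\big(A_v(x+tv),\,\gamma(t+v\cdot x)\big),\qquad\gamma=(1-|v|^2)^{-1/2},
\]
where $A_v$ multiplies by $\gamma$ in the direction of $v$ and fixes $v^\perp$. Its inverse transpose is $B_{-v}$, which preserves the forward light cone. Define
\[
\Xi=\{\xi:(\xi,|\xi|)\in2\pi qB_{-v}\Lambda\},\qquad Z=B_v\big(q^{-1}\Z^{d+1}\cap B(0,c)\big).
\]
The points of $\Xi$ have modulus $\sim\lambda$ and mutual distances $\gtrsim q$. Moreover $x\cdot\xi+t|\xi|\in2\pi\Z$ whenever $\xi\in\Xi$ and $(x,t)\in Z$.

Let $\widehat f=\sum_{\xi\in\Xi}\psi(\cdot-\xi)$, where now $\psi\ge0$ is a bump function on the unit ball. Then $\|f\|_{\dot H^s}\sim\lambda^s(\#\Lambda)^{1/2}$. If $(x,t)\in Z$ and $|y-x|\le c/\lambda$, the phase defining $e^{itD}f(y)$ stays within $O(c)$ of $2\pi\Z$. So $|e^{itD}f(y)|\gtrsim\#\Lambda$.

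Let $\mu_v$ be the average, over $(x,t)\in Z$, of the normalized Lebesgue measures on the balls $B(x,c/\lambda)$. Then
\[
\mathcal E(\mu_v)\lesssim q^{-(d+1)}\Big(\lambda^\alpha+\sum_{\substack{(k,j)\in\Z^d\times\Z\\0<|(k,j)|\le q}}\frac{q^\alpha}{|k+jv|^\alpha}\Big).
\]
Since $\alpha<d$, the average of $|k+jv|^{-\alpha}$ over $|v|\le1/2$ is $\lesssim|(k,j)|^{-\alpha}$. Hence $\mathcal E(\mu_v)\lesssim1$ for some $v$. For this $v$, \eqref{test} gives $\#\Lambda\lesssim\lambda^{2s}$. Letting $\lambda\to\infty$, we find $(d-1)(2s+1)\le2s(d+1)$, that is, $s\ge\frac{d-1}4$.
\end{proof}

\end{document}
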